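\documentclass{amsart}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DY}{D_{\mathcal{Y}}}
\newcommand{\De}{D_{\varepsilon}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\DeclareMathOperator{\sech}{sech}

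\begin{document}
\allowdisplaybreaks[4]
\title[A bracket criterion for degenerate master equations]{A bracket criterion for the classical solvability of degenerate mean field game master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which degenerate idiosyncratic noises make the master equation of a Lasry--Lions monotone mean field game classically solvable. The state space is a compact manifold, the noise is driven by vector fields $X_i$, and the players steer along vector fields $Y_a$. No hypoellipticity is assumed. If each $Y_a$ is a smooth combination of the $X_i$ and their first brackets $[X_i,X_j]$, we prove that the master equation has a unique global classical solution for all smooth data. If some $Y_a$ leaves the span of these fields at a single point, we construct smooth data for which it has none. In particular, when the whole drift is controlled, the equation is solvable for all data if and only if the noise satisfies H\"ormander's condition of step at most two. The main step is a large-data regularity theorem for a Hamilton--Jacobi--Bellman equation whose nonlinearity has the same order as its diffusion.
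\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the master equation
\begin{equation}\label{ME}
\begin{cases}
-\partial_tU-\cL U+H(x,\DY U)-\displaystyle\int_M\cL^y\dm{U}(t,x,m,y)\,dm(y)\\
\quad+\displaystyle\int_M\DY^y\dm{U}(t,x,m,y)\cdot D_qH\big(y,\DY U(t,y,m)\big)\,dm(y)=F(t,x,m),\\
U(T,x,m)=G(x,m),
\end{cases}
\end{equation}
posed in $[0,T]\times M\times\cP(M)$. Here $M$ is a compact connected smooth manifold of dimension $n$ without boundary, and $\cP(M)$ is the set of its Borel probability measures. We are given a smooth vector field $X_0$ and two families of smooth vector fields, $\cX=\{X_1,\dots,X_{n_1}\}$ and $\cY=\{Y_1,\dots,Y_{n_2}\}$. We write
\[
\Delta_{\cX}:=\sum_{i=1}^{n_1}X_i^2,\quad \cL:=\Delta_{\cX}+X_0,\quad D_{\cX}\phi:=(X_i\phi)_{1\le i\le n_1},\quad \DY\phi:=(Y_a\phi)_{1\le a\le n_2}.
\]
A superscript $y$ indicates the variable on which an operator acts.

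Equation \eqref{ME} describes a mean field game (MFG) in which a typical player chooses the control $\alpha$ in
\begin{equation}\label{SDE}
dZ_s=X_0(Z_s)\,ds+\sum_{a=1}^{n_2}\alpha^a_sY_a(Z_s)\,ds+\sqrt2\sum_{i=1}^{n_1}X_i(Z_s)\circ dB^i_s.
\end{equation}
Thus $\cX$ gives the directions of the noise and $\cY$ the directions of the control. The equilibria starting from $(t_0,m_0)$ solve the MFG system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_tu-\cL u+H(x,\DY u)=F(t,x,m(t)),&u(T)=G(\cdot,m(T)),\\
\partial_tm=\big(\cL-D_qH(x,\DY u)\cdot\DY\big)^*m,&m(t_0)=m_0,
\end{cases}
\end{equation}
which couples a Hamilton--Jacobi--Bellman (HJB) equation to a Fokker--Planck--Kolmogorov (FPK) equation.

MFG theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. Under Lasry--Lions monotonicity and uniformly elliptic noise, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} constructed global classical solutions of the master equation. See also \cite{CCD} for a probabilistic approach and \cite{JM} for recent work on games of controls. Jakobsen and Rutkowski \cite{JR} treated L\'evy noise of order greater than one. For a general degenerate noise, monotonicity in the measure does not stop the value function from developing corners, and one works with weak solutions \cite{CGPT,CS,CSS}. Classical solutions are recovered in \cite{BMM,BHTY} under convexity conditions in the state variable, such as displacement monotonicity.

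Between these two regimes lie the hypoelliptic games. The MFG system with H\"ormander diffusion was studied by Dragoni and Feleqi \cite{DF}, by Mannucci, Marchi and Mendico \cite{MMM}, and by Jiang, Ren, Wei and Xue \cite{JRWX}. Jiang, Wei and Yang \cite{JWY}, whose paper is our starting point, solved the master equation on Carnot tori for $H=\frac12|q|^2$. All four works take $\cY=\cX$, so that the players steer only where the noise acts directly. The Hamiltonian is then a term of lower order. This leaves open how degenerate the noise may be, relative to the control, before classical solvability is lost. In the standard model, where the whole drift is controlled, we know of no global result under Lasry--Lions monotonicity even for Brownian motion on a Heisenberg torus.

Scaling suggests an answer. In a short time $\tau$ the control moves the state by $\tau$. The noise moves it by $\tau^{1/2}$ along $X_i$, by $\tau$ along $[X_i,X_j]$, and by at most $\tau^{3/2}$ along longer brackets and brackets with $X_0$. So the relevant space is
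\[
\cV(x):=\operatorname{span}\{X_i(x),[X_i,X_j](x):1\le i,j\le n_1\},
\]
and control along a first bracket is critical. We prove that this is the exact threshold and that the critical case is regular.

\medskip
\noindent\textbf{Notations.} The horizon $T>0$ is fixed. We embed $M$ in some $\R^{n_0}$ and give it the induced metric and volume. Let $E_1,\dots,E_{n_0}$ be the tangential projections of the coordinate vector fields, and let $\Delta:=\sum_kE_k^2$, a uniformly elliptic operator. Then $D\phi:=(E_k\phi)_k$ is the gradient of $\phi$. We denote by $D^j\phi$ the array of all $E_{k_1}\cdots E_{k_j}\phi$, and by $\nabla^2\phi$ the Riemannian Hessian. We write $\|\cdot\|_k$ for the $C^k$ norm on $M$ or $M\times M$, and $\|\cdot\|_{-k}$ for the dual norm. The space $\cP(M)$ carries the Kantorovich--Rubinstein distance $d_1$.

As in \cite{CDLL}, a function $U$ on $\cP(M)$ is $C^1$ if there is a continuous function $\dm U$ on $\cP(M)\times M$ such that, for all $m,m'$,
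\[
U(m')-U(m)=\int_0^1\!\int_M\dm U\big((1-s)m+sm',y\big)\,d(m'-m)(y)\,ds.
\]
We normalize it by $\int\dm U(m,y)\,dm(y)=0$.

\medskip
\noindent\textbf{Assumptions.}
\begin{enumerate}[label=\textbf{A\arabic*)},leftmargin=*]
\item $F$ is $C^1$ in $m$, and $F$ and $\dm F$ are jointly continuous. For every $k$ there is $c_k$ such that, for all $t,m,m'$,
\begin{gather*}
\|F(t,\cdot,m)\|_k+\Big\|\dm F(t,\cdot,m,\cdot)\Big\|_k\le c_k,\\
\Big\|\dm F(t,\cdot,m,\cdot)-\dm F(t,\cdot,m',\cdot)\Big\|_k\le c_kd_1(m,m').
\end{gather*}
Moreover $\int_M\big(F(t,x,m)-F(t,x,m')\big)\,d(m-m')(x)\ge0$.
\item $G$ satisfies the same conditions, without the variable $t$.
\item $H:M\times\R^{n_2}\to\R$ is smooth, and for some $c_H>0$,
\[
c_H^{-1}I\le D^2_{qq}H\le c_HI,\qquad|D_xH(x,q)|\le c_H(1+|q|^2).
\]
\end{enumerate}
We say that the \emph{bracket condition} holds if there are $c_a^i,c_a^{ij}\in C^\infty(M)$ such that
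\begin{equation}\label{B}\tag{B}
Y_a=\sum_{i=1}^{n_1}c_a^iX_i+\sum_{i,j=1}^{n_1}c_a^{ij}[X_i,X_j],\qquad a=1,\dots,n_2.
\end{equation}

\begin{Def}
A map $U:[0,T]\times M\times\cP(M)\to\R$ is a classical solution of \eqref{ME} if
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $U$, $\partial_tU$, $D_xU$ and $D_x^2U$ are continuous;
\item $U$ is $C^1$ in $m$, and $\dm U$, $D_y\dm U$ and $D_y^2\dm U$ are jointly continuous;
\item \eqref{ME} holds at every point.
\end{enumerate}
\end{Def}

Our main results are the following two theorems.

\begin{Thm}[Well-posedness under the bracket condition]\label{Thm1}
Assume \textbf{A1)}--\textbf{A3)} and \eqref{B}. Then \eqref{ME} has a unique classical solution $U$. The functions $U$ and $\dm U$ are smooth in $(x,y)$, and all their derivatives in $(x,y)$ are jointly continuous. For every $k$ there is $C_k$ such that, for all $t,m,m'$,
\begin{gather}
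\|U(t,\cdot,m)\|_k+\Big\|\dm U(t,\cdot,m,\cdot)\Big\|_k\le C_k,\label{Ubound}\\
\Big\|U(t,\cdot,m')-U(t,\cdot,m)-\int_M\dm U(t,\cdot,m,y)\,d(m'-m)(y)\Big\|_k\le C_kd_1^2(m,m').\label{Taylor}
\end{gather}
\end{Thm}

\begin{Thm}[Non-solvability beyond first brackets]\label{Thm2}
Suppose that $Y_a(x_0)\notin\cV(x_0)$ for some $a$ and some $x_0\in M$. Let $H=\frac12|q|^2$. Then, for every $T>0$, there are smooth functions $F=F(t,x)$ and $G=G(x)$ for which \eqref{ME} has no classical solution.
\end{Thm}

The couplings in Theorem \ref{Thm2} do not depend on $m$, so they satisfy \textbf{A1)}--\textbf{A2)}. Together the two theorems give a criterion.

\begin{Cor}\label{Cor}
Suppose that $\dim\cV(x)$ is constant, or that $\cY$ spans $T_xM$ for every $x$. Then \eqref{ME} has a classical solution for all $F,G,H$ satisfying \textbf{A1)}--\textbf{A3)} if and only if $Y_a(x)\in\cV(x)$ for all $a$ and $x$.
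\end{Cor}

\begin{Rem}
Here are three examples.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Let $M$ be a Carnot torus, that is, the quotient of a Carnot group by a lattice. Let $\cX$ be a basis of the first layer and let $\cY$ be left-invariant. The equation is solvable for all data exactly when $\cY$ lies in the sum of the first two layers. With full control, the Heisenberg torus is therefore regular and the Engel torus is not.
\item On the flat two-dimensional torus take the Grushin fields $X_1=\partial_1$, $X_2=(\sin x_1)^k\partial_2$ and $\cY=\{\partial_1,\partial_2\}$. The equation is solvable for all data exactly when $k\le1$.
\item Take the kinetic model $\cX=\{\partial_2\}$, $X_0=\sin x_2\,\partial_1$. The equation is solvable for all data if $\cY=\{\partial_2\}$. It is not if $\cY=\{\partial_1\}$, although $\partial_t+\cL$ is hypoelliptic.
\end{enumerate}
\end{Rem}

We now describe the proofs. The main difficulty is the regularity of the HJB equation. We study it through the approximation
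\begin{equation}\label{HJB}
-\partial_tu-\cL u-\varepsilon\Delta u+H(x,\DY u)=f\ \text{ in }[0,T]\times M,\qquad u(T)=g,
\end{equation}
with $\varepsilon\in[0,1]$. The first estimate holds for arbitrary $\cX$ and $\cY$.

\begin{Prop}[Continuity in the bracket directions]\label{Prop1}
Assume \textbf{A3)} and let $\Lambda>0$. There is a modulus of continuity $\omega$ with the following property. Let $\varepsilon\in(0,1]$, let $f,g$ be smooth with $\sup_t\|f(t)\|_2+\|g\|_2\le\Lambda$, and let $u$ solve \eqref{HJB}. If $V$ is one of the fields $X_i$ or $[X_i,X_j]$, $1\le i,j\le n_1$, then
\[
|Vu(z)-Vu(z')|\le\omega(|z-z'|),\qquad z,z'\in[0,T]\times M.
\]
\end{Prop}

The reason is geometric. At a corner of $u$, two optimal trajectories leave almost the same point with different momenta. By adding a small loop to the Brownian motion we can push one of them across the other in the direction of a bracket. The loop has bounded Cameron--Martin norm, so the momenta are essentially unchanged. Such a crossing contradicts the semiconcavity of $u$.

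Under \eqref{B}, Proposition \ref{Prop1} makes the local oscillation of $\DY u$ small. A weighted energy estimate turns this into smoothness.

\begin{Prop}[Global regularity of the HJB equation]\label{Prop2}
Assume \textbf{A3)} and \eqref{B}. Let $g\in C^\infty(M)$ and let $f\in C([0,T];C^k(M))$ for every $k$. Then \eqref{HJB} with $\varepsilon=0$ has a unique solution $u\in C^{1,2}([0,T]\times M)$. For every $k\ge3$ we have $u\in C^1([0,T];C^k(M))$, and $\sup_t\|u(t)\|_k$ is bounded in terms of $k$, $T$, $H$, the vector fields and $\sup_t\|f(t)\|_k+\|g\|_k$.
\end{Prop}

From here we follow the method of characteristics of \cite{CDLL}, which is also that of \cite{JWY}. If $(u,m)$ solves \eqref{MFG}, we set
\begin{equation}\label{Udef}
U(t_0,x,m_0):=u(t_0,x).
\end{equation}

\begin{Prop}[Lipschitz continuity in $m_0$]\label{Prop3}
Under the hypotheses of Theorem \ref{Thm1}, the system \eqref{MFG} has a unique solution $(u,m)\in C^{1,2}([t_0,T]\times M)\times C([t_0,T];\cP(M))$ for each $(t_0,m_0)$. If $(\hat u,\hat m)$ is the solution starting from $(t_0,\hat m_0)$, then for every $k$,
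\begin{equation}\label{Lip}
\sup_t\|u(t)\|_k\le C_k,\qquad\sup_t\big(\|\hat u(t)-u(t)\|_k+d_1(\hat m(t),m(t))\big)\le C_kd_1(\hat m_0,m_0).
\end{equation}
The constants do not depend on $t_0$, $m_0$ or $\hat m_0$.
\end{Prop}

\begin{Prop}[Differentiability in $m_0$]\label{Prop4}
Under the hypotheses of Theorem \ref{Thm1}, the function \eqref{Udef} is $C^1$ in $m$ and satisfies \eqref{Ubound} and \eqref{Taylor}. The functions $U$ and $\dm U$, and all their derivatives in $(x,y)$, are jointly continuous.
\end{Prop}

Theorem \ref{Thm2} rests mainly on an explicit singular solution. It is a viscous shock layer whose width shrinks to zero at one point.

\begin{Prop}[A corner produced by smooth data]\label{Prop5}
Under the hypotheses of Theorem \ref{Thm2}, suppose also that $X_i(x_0)\ne0$ for some $i\ge1$. Then there are $f\in C^\infty([0,T]\times M)$ and $u\in C([0,T]\times M)$ such that $u$ is smooth away from $(0,x_0)$, solves \eqref{HJB} there with $\varepsilon=0$ and $g=0$, and $u(0,\cdot)$ is not differentiable at $x_0$.
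\end{Prop}

The paper makes three contributions. First, it obtains global classical solutions when the control acts in directions that the noise reaches only through brackets. No smallness or spatial convexity of the data is needed. Second, it dispenses with H\"ormander's condition, heat kernel bounds and the Hopf--Cole transform. Third, it shows that the bracket condition is sharp for arbitrary vector fields.

The dichotomy resembles the one for fractional dissipation, where order one is critical. Regularity at that order is due to Kiselev, Nazarov and Shterenberg \cite{KNS} for the Burgers equation and to Silvestre \cite{Si} for Hamilton--Jacobi equations. For equations of Burgers type with purely transverse viscosity, see \cite{CPP} on regularity and \cite{CGM} on blow-up. Several of our tools have classical origins. Steering a hypoelliptic diffusion through its stochastic area is familiar from coupling constructions \cite{BCK}. Weights that exploit small oscillation go back to Ladyzhenskaya and Ural'tseva \cite{LSU}. Expansions of viscous shock layers were used by Goodman and Xin \cite{GX}.

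\begin{Rem}
We work with smooth couplings and without common noise. In particular, we do not recover the estimates of \cite{JWY} for couplings of finite intrinsic H\"older regularity. When the rank of $\cV$ varies, it may happen that $Y_a(x)\in\cV(x)$ everywhere while \eqref{B} fails. Our theorems do not decide that case.
\end{Rem}

Section \ref{S2} collects the basic estimates. Section \ref{S3} proves Propositions \ref{Prop1} and \ref{Prop2}, and Section \ref{S4} proves Propositions \ref{Prop3} and \ref{Prop4}. Theorem \ref{Thm1} is proved in Section \ref{S5}. Proposition \ref{Prop5}, Theorem \ref{Thm2} and Corollary \ref{Cor} are proved in Section \ref{S6}.

\section{Preliminaries on degenerate HJB equations}\label{S2}
Condition \eqref{B} is not used in this section. We begin with a standard consequence of the Feynman--Kac formula and the differentiability of stochastic flows.

\begin{Lem}[see \cite{Ku}]\label{Linear}
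Let $\beta$ and $f$ be continuous in $t$ with values in $C^k(M)$ for every $k$, and let $g$ be smooth. Then the problem
\[
-\partial_tz-\cL z+\beta\cdot\DY z=f,\qquad z(T)=g,
\]
has a unique classical solution. For every $k$ it belongs to $C^1([0,T];C^k(M))$ and satisfies $\sup_t\|z(t)\|_k\le C(\|g\|_k+\sup_t\|f(t)\|_k)$, where $C$ depends on $\beta$ only through $\sup_t\|\beta(t)\|_k$.
\end{Lem}

FPK equations are understood in the sense of distributions. If $\beta$ is continuous and uniformly Lipschitz in $x$, the law of \eqref{SDE} with $\alpha_s=-\beta(s,Z_s)$ solves $\partial_tm=(\cL-\beta\cdot\DY)^*m$. If $\beta$ is as in Lemma \ref{Linear}, duality shows that this is the only solution with the given initial value.

By the maximum principle, two $C^{1,2}$ solutions of \eqref{HJB} with the same $\varepsilon\ge0$ satisfy
\begin{equation}\label{comparison}
\|u-\hat u\|_\infty\le\|g-\hat g\|_\infty+T\|f-\hat f\|_\infty.
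\end{equation}

Now let $\varepsilon\in(0,1]$ and let $f,g$ be smooth. Equation \eqref{HJB} is then semilinear and uniformly parabolic, so it has a smooth solution $u$ as long as $Du$ stays bounded \cite{LSU}. We regard the fields $\sqrt\varepsilon E_k$ as additional noise fields and set
\begin{gather*}
\De\phi:=(D_{\cX}\phi,\sqrt\varepsilon D\phi),\qquad p:=Du,\qquad w:=\DY u,\qquad b:=D_qH(x,w),\\
\cK:=-\partial_t-\cL-\varepsilon\Delta+b\cdot\DY.
\end{gather*}
Note that $|\De\phi|\le C|D\phi|$. Here and in Section \ref{S3}, no constant depends on $\varepsilon$. For smooth $\Phi$ and a vector-valued function $Z$,
\begin{equation}\label{chain}
\begin{aligned}
\cK\Phi(Z)&=\Phi'(Z)\cK Z-\Phi''(Z)(\De Z,\De Z),\\
\cK(\phi\psi)&=\phi\cK\psi+\psi\cK\phi-2\De\phi\cdot\De\psi.
\end{aligned}
\end{equation}
Any two vector fields satisfy $[E,X^2]=2X[E,X]+[[E,X],X]$. By induction,
\begin{equation}\label{comm}
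\big|[D^j,\cL+\varepsilon\Delta]u\big|\le C_j\sum_{l=1}^j\big(|D^lu|+|\De D^lu|\big).
\end{equation}

The next lemma is of a classical type; compare \cite{FS}.

\begin{Lem}\label{Basic}
Assume \textbf{A3)}. The solution $u$ exists on $[0,T]$ and satisfies
\[
|u|+|Du|\le C_1,\qquad\nabla^2u\le C_2I,
\]
where $C_j$ depends on the data only through $\sup_t\|f(t)\|_j+\|g\|_j$.
\end{Lem}

\begin{proof}
\emph{Step 1: Gradient bound.} The maximum principle bounds $u$. So $v:=u+\|u\|_\infty+1$ takes values in some interval $[1,C_0]$. Uniform convexity gives
\[
\cK v=f+b\cdot w-H(x,w)\ge c|w|^2-C.
\]
Differentiating \eqref{HJB} and using \eqref{comm}, we get
\begin{equation}\label{Kp0}
|\cK p|\le C\big(1+|w|^2+(1+|w|)|p|+|\De p|\big).
\end{equation}
By \eqref{chain}, the function $z:=1+|p|^2$ therefore satisfies $\cK z\le C(1+|w|)z+C|w|^2\sqrt z$. Suppose that $e^{\lambda t}z/v$ has a maximum at a time $t<T$. At that point $\De(z/v)=0$, and
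\[
\lambda\le\frac{\cK z}z-\frac{\cK v}v\le C(1+|w|)+\Big(\frac C{\sqrt z}-\frac c{C_0}\Big)|w|^2.
\]
If $\sqrt z\ge2CC_0/c$, the right side is bounded above by a constant. We take $\lambda$ larger than this constant. Then $z$ is bounded at the maximum point, and hence everywhere.

\emph{Step 2: Semiconcavity.} Let $L(x,\alpha):=\sup_q(-\alpha\cdot q-H(x,q))$, which is smooth. Fix $(t,x)$. Let $Z$ be the diffusion with generator $\cL+\varepsilon\Delta-b\cdot\DY$ starting from $(t,x)$, and put $\alpha_s:=-b(s,Z_s)$. This process is adapted and bounded. Let $Z^y$ solve \eqref{SDE}, including the additional noise, with the same process $\alpha$ and with $Z^y_t=y$. It\^o's formula gives
\[
u(t,y)\le J(y):=\E\Big[\int_t^T\big(L(Z^y_s,\alpha_s)+f(s,Z^y_s)\big)\,ds+g(Z^y_T)\Big],
\]
with equality at $y=x$. Since $\alpha$ is bounded, the first two derivatives of $y\mapsto Z^y_s$ have bounded moments. Hence $\nabla^2u(t,x)\le\nabla^2J(x)\le C_2I$.
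\end{proof}

We record two consequences. By \eqref{Kp0} and \eqref{chain}, every smooth vector field $V$ satisfies
\begin{equation}\label{Kp}
|\cK(Vu)|\le C_V(1+|\De p|),\qquad\text{and}\qquad\cK|p|^2\le C-|\De p|^2.
\end{equation}
Next, a minimizing geodesic from $y$ to $y'$, parametrized by $[0,1]$, has initial velocity $y'-y+O(|y'-y|^2)$ in $\R^{n_0}$. Hence $u(t,y')\le u(t,y)+Du(t,y)\cdot(y'-y)+C|y'-y|^2$, and
\begin{equation}\label{mono}
\big(Du(t,y)-Du(t,y')\big)\cdot(y-y')\le C|y-y'|^2,\qquad y,y'\in M.
\end{equation}

\section{Space-regularity in the critical case}\label{S3}

\subsection{Continuity in the bracket directions}
\begin{proof}[\bf Proof of Proposition \ref{Prop1}]
Fix $V$ and write $v:=Vu$. Let $\omega(r)$ be the supremum of $|v(z)-v(z')|$ over all admissible $\varepsilon,f,g$ and all $|z-z'|\le r$. This function is bounded and nondecreasing. We must show that $\omega_0:=\lim_{r\downarrow0}\omega(r)$ is zero.

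Suppose that $\omega_0>0$. Along a sequence $r\to0$, choose solutions $u$ and points $z^\pm=(t^\pm,x^\pm)$ such that
\[
|z^+-z^-|\le r,\qquad v(z^+)-v(z^-)\to\omega_0.
\]
We omit the index of the sequence. Fix $\theta\in(0,1)$ and put
\[
\ell:=r^{1/4},\quad\tau:=\theta\ell,\quad t_0:=\max(t^+,t^-),\quad s:=\min(t_0+\tau,T),\quad x:=x^+.
\]
We may assume that $r\le\tau$ and $\ell\le1$. The constants $C$ below do not depend on $\theta$. Let $Z^\pm$ be the diffusions with generator $\cL+\varepsilon\Delta-b\cdot\DY$ that start from $z^\pm$ and are driven by the same Brownian motion. Viewed in $\R^{n_0}$, they are It\^o processes with uniformly bounded coefficients.

\emph{Step 1: The values $v(z^\pm)$ are carried along the trajectories.} It\^o's formula and the second inequality in \eqref{Kp} give $\E\int_{t^\pm}^s|\De p|^2(t,Z^\pm_t)\,dt\le C$. The first inequality in \eqref{Kp} then gives
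\[
|\E v(s,Z^\pm_s)-v(z^\pm)|\le C\sqrt\tau\to0.
\]
The points $(s,Z^+_s)$ and $z^-$ approach each other in probability. By the definition of $\omega_0$, the positive part of $v(s,Z_s^+)-v(z^-)-\omega_0$ tends to zero in $L^1$. So does the positive part of $v(s,Z^+_s)-v(z^+)$. Since the mean of this last variable also tends to zero, and since the same argument applies to $Z^-$,
\begin{equation}\label{carried}
v(s,Z_s^\pm)-v(z^\pm)\to0\quad\text{in }L^1.
\end{equation}
The functions $v(T,\cdot)=Vg$ are uniformly Lipschitz. If $s=T$ along a subsequence, \eqref{carried} would give $\omega_0=0$. We may therefore assume that $s=t_0+\tau$.

\emph{Step 2: A shift of the noise.} We define a path $h:[t_0,s]\to\R^{n_1}$ of constant speed. If $V=[X_i,X_j]$, it runs along the successive edges $\sqrt\ell\,e_i$, $\sqrt\ell\,e_j$, $-\sqrt\ell\,e_i$, $-\sqrt\ell\,e_j$. If $V=X_i$, it runs along the segment $\ell e_i$. In both cases
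\[
\int_{t_0}^s|\dot h|\,dt\le4\sqrt\ell,\qquad\int_{t_0}^s|\dot h|^2\,dt\le\frac{16}\theta.
\]
Let $\gamma$ solve $\dot\gamma=\sum_k\dot h^kX_k(\gamma)$ with $\gamma(t_0)=x$. The commutator formula for flows gives
\begin{equation}\label{loop}
\gamma(s)=x+\ell V(x)+O(\ell^{3/2}).
\end{equation}
Let $\tilde Z$ solve the equation for $Z^+$ with the additional drift $\sum_k\dot h^kX_k(\tilde Z)$ on $[t_0,s]$. This amounts to shifting the Brownian motion by $h/\sqrt2$. By the Cameron--Martin theorem and the Cauchy--Schwarz inequality,
\[
\mathbb P(\tilde Z_s\in A)\le e^{4/\theta}\,\mathbb P(Z^+_s\in A)^{1/2}
\]
for every Borel set $A$. Since $\theta$ is fixed and $v$ is bounded, \eqref{carried} also holds for $\tilde Z$ in place of $Z^+$. Consequently
\begin{equation}\label{gap}
\E\big[v(s,\tilde Z_s)-v(s,Z^-_s)\big]\to\omega_0.
\end{equation}

\emph{Step 3: The trajectories cross.} For $t\in[t_0,s]$, Gronwall's lemma gives
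\[
\|\tilde Z_t-\gamma(t)\|_{L^2}+\|Z^-_t-x\|_{L^2}\le C\sqrt\tau.
\]
Also $|\gamma(t)-x|\le C\sqrt\ell$, so $\|\tilde Z_t-Z^-_t\|_{L^2}\le C\sqrt\ell$. The vector $\tilde Z_s-Z^-_s-(\gamma(s)-x)$ is a sum of four terms, whose $L^2$ norms are bounded as follows.
\begin{itemize}[leftmargin=*]
\item The initial difference $\tilde Z_{t_0}-Z^-_{t_0}$ is at most $C\sqrt r=C\ell^2$.
\item The difference of the bounded drifts contributes at most $C\tau$.
\item The difference of the stochastic integrals is at most $C\sqrt\tau\sqrt\ell$, because the noise fields are Lipschitz.
\item The integral $\int\sum_k\dot h^k(X_k(\tilde Z)-X_k(\gamma))\,dt$ is at most $C\sqrt\ell\sqrt\tau$.
\end{itemize}
Together with \eqref{loop}, this yields
\[
\|\tilde Z_s-Z^-_s-\ell V(x)\|_{L^2}\le C\sqrt\theta\,\ell+o(\ell).
\]
Apply \eqref{mono} at time $s$ with $y=\tilde Z_s$ and $y'=Z^-_s$. The gradient $Du$ is bounded, and $Du(s,y)\cdot V(x)=v(s,y)+O(|y-x|)$. Taking expectations, we obtain
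\[
\ell\,\E\big[v(s,\tilde Z_s)-v(s,Z^-_s)\big]\le C\sqrt\theta\,\ell+o(\ell).
\]
By \eqref{gap}, $\omega_0\le C\sqrt\theta$. Since $\theta\in(0,1)$ was arbitrary, this is a contradiction.
\end{proof}

\subsection{From continuity to smoothness}
\begin{proof}[\bf Proof of Proposition \ref{Prop2}]
Uniqueness follows from \eqref{comparison}. We prove bounds for $\varepsilon\in(0,1]$ and smooth $f$, and pass to the limit at the end. Integrals are over $M$. We write $P:=D^2u$.

Condition \eqref{B} enters in two ways. First, by Proposition \ref{Prop1}, $w=\DY u$ has a uniform modulus of continuity. Second, integrating by parts the outer field in $X_iX_j-X_jX_i$ gives
\begin{equation}\label{IBP}
\Big|\int\psi\,Y_a\phi\Big|\le C\int|\De\phi|\big(|\De\psi|+|\psi|\big)
\end{equation}
for all smooth $\phi$ and $\psi$.

\emph{Step 1: Consequences of semiconcavity.} Let $Q:=C_2I-\nabla^2u\ge0$ and $W:=1+\sum_aQ(Y_a,Y_a)$. We have $Y_aw_c=-Q(Y_a,Y_c)+O(1)$ and $|Q(Y_a,\cdot)|^2\le|Q|\,Q(Y_a,Y_a)$. Therefore
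\begin{equation}\label{W}
W=-\sum_aY_aw_a+O(1),\qquad|Dw|^2\le C(1+|P|)W.
\end{equation}
Since $D^2_{qq}H\ge0$, we also have $\sum_aY_ab_a\le C$. Integration by parts then shows that every smooth $\phi\ge0$ satisfies
\begin{equation}\label{mass}
-\frac d{dt}\int\phi\le\int\cK\phi+C\int\phi.
\end{equation}

\emph{Step 2: A convex function of the second and third derivatives.} Differentiate \eqref{HJB} two and three times, and use \eqref{comm}. This gives
\begin{equation}\label{KP}
\begin{aligned}
|\cK P|&\le C\big(|Dw|^2+1+|P|+|\De P|\big),\\
|\cK D^3u-\mathcal B|&\le C\big(|Dw|^3+1+|P|^2+|D^3u|+|\De D^3u|\big).
\end{aligned}
\end{equation}
Here each entry of $\mathcal B$ is a finite sum of terms
\[
-H_{q_aq_c}(x,w)\,(E_kw_a)\,Y_cP_{ll'}.
\]
For a parameter $\delta\in(0,1]$ to be chosen, put $\nu:=n+1\ge2$ and
\[
S:=\delta D^3u,\qquad\Theta:=(1+|P|^4+|S|^2)^{1/2},\qquad R:=\Theta+|P|^2,\qquad\Phi:=R^\nu.
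\]
Then $\Theta\le R\le2\Theta$ and $1+|P|\le2\Theta^{1/2}$. The constants $c$ and $C$ below do not depend on $\delta$.

Regard $\Theta$, $R$ and $\Phi$ as functions of $(P,S)$, and let primes denote derivatives along a line with direction $(P',S')$. The function $\Theta$ is convex, and
\[
\Phi''=\nu R^{\nu-1}(\Theta''+2|P'|^2)+\nu(\nu-1)R^{\nu-2}(R')^2.
\]
Moreover,
\[
|S'|^2\le\tfrac12(\Theta^2)''=\Theta\Theta''+(\Theta')^2\le\Theta\Theta''+2(R')^2+8\Theta|P'|^2.
\]
Hence $\Phi''\ge c(\Theta^{\nu-1}|P'|^2+\Theta^{\nu-2}|S'|^2)$. We define the corresponding dissipation by
\[
\cD:=\Theta^{\nu-1}|\De P|^2+\Theta^{\nu-2}|\De S|^2.
\]
The partial derivatives $\Phi_P$ and $\Phi_S=\nu R^{\nu-1}S/\Theta$ satisfy
\begin{equation}\label{Phi}
\begin{aligned}
&|\Phi_P|\le C\Theta^{\nu-1/2},&&|\Phi_S|\le C\Theta^{\nu-1},\\
&|\De\Phi|\le C\Theta^{\nu/2}\cD^{1/2},\qquad&&|\De\Phi_S|\le C\Theta^{\nu/2-1}\cD^{1/2}.
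\end{aligned}
\end{equation}
By \eqref{W}, $|Dw|^2\le C\Theta^{1/2}W$ and $|Dw|^3\le C\Theta W$. Combining \eqref{chain}, \eqref{KP}, \eqref{Phi} and Young's inequality, we get
\begin{equation}\label{KPhi}
\cK\Phi\le-c\cD+C\Phi W+\delta\,\Phi_S\cdot\mathcal B.
\end{equation}

\emph{Step 3: The weight.} Let $\lambda\ge1$ and $\kappa\in(0,1]$ be two more parameters. We write $C'$ for constants that may depend on them; the constants $C$ do not. Since $w$ has a uniform modulus of continuity, we can divide $[0,T]$ into at most $C'$ intervals with the following property. On each interval there is a time-independent mollification $\bar w$ of $w$ such that
\[
\|\bar w\|_2\le C',\qquad\zeta:=w-\bar w\ \text{ satisfies }\ |\zeta|\le1/\lambda.
\]
On such an interval set
\[
\Psi:=1+\lambda|\zeta|^2+\kappa|p|^2,\qquad\Gamma:=|\De\zeta|+\kappa|\De p|+1+\|\De\bar w\|_\infty.
\]
Because $\lambda|\zeta|\le1$, we have
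\[
1\le\Psi\le C,\qquad1+|\De w|+|\De\Psi|\le C\Gamma.
\]
From \eqref{Kp} we get $2\lambda|\zeta\cdot\cK\zeta|\le C|\De p|+C'$, and therefore
\begin{equation}\label{KPsi}
\cK\Psi\le C'-2\lambda|\De\zeta|^2-\frac\kappa2|\De p|^2.
\end{equation}

\emph{Step 4: The energy estimate.} We bound the three terms of indefinite sign in $\int\cK(\Phi\Psi)$. By \eqref{W}, \eqref{IBP} and \eqref{Phi},
\[
\int\Phi W\le C\int\Phi+C\int|\De w|\big(|\De\Phi|+\Phi\big)\le C\int\big(\Gamma\Phi^{1/2}\cD^{1/2}+\Gamma\Phi\big).
\]
The cross term in \eqref{chain} satisfies $|\De\Phi||\De\Psi|\le C\Gamma\Phi^{1/2}\cD^{1/2}$.

Finally, $\Psi\Phi_S\cdot\mathcal B$ is a finite sum of terms $\psi\,Y_cP_{ll'}$, where $\psi$ is an entry of $-\Psi\Phi_SH_{q_aq_c}E_kw_a$. We have
\[
|Dw|\le C\Theta^{1/2},\qquad|\De Dw|\le C(|\De P|+\Theta^{1/2}),\qquad|\De(H_{q_aq_c}(x,w))|\le C\Gamma.
\]
With \eqref{Phi}, this gives
\[
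|\psi|+|\De\psi|\le C\big(\Gamma\Theta^{\nu-1/2}+\Theta^{(\nu-1)/2}\cD^{1/2}\big).
\]
Since $|\De P|\le\Theta^{(1-\nu)/2}\cD^{1/2}$, inequality \eqref{IBP} yields
\[
\Big|\int\Psi\Phi_S\cdot\mathcal B\Big|\le C\int\big(\Gamma\Phi^{1/2}\cD^{1/2}+\cD\big).
\]

We insert these bounds, together with \eqref{KPhi} and \eqref{KPsi}, in the product rule \eqref{chain}. Fix $\delta$ so small that the term $C\delta\int\cD$ is absorbed by half of $-c\int\cD$. By Young's inequality,
\[
\int\cK(\Phi\Psi)\le\int\Phi\Big(C_*\Gamma^2-2\lambda|\De\zeta|^2-\frac\kappa2|\De p|^2+C'\Big),
\]
where $C_*\ge1$ does not depend on $\lambda$ or $\kappa$. Now $\Gamma^2\le3|\De\zeta|^2+3\kappa^2|\De p|^2+C'$. We choose $\lambda=2C_*$ and $\kappa=1/(6C_*)$. Then \eqref{mass} gives
\[
-\frac d{dt}\int\Phi\Psi\le C'\int\Phi\Psi.
\]
We apply Gronwall's lemma on the successive intervals, starting from $t=T$. This bounds $\sup_t\int\Phi$. Thus $P$ is bounded in $W^{1,n+1}(M)$, and hence in $L^\infty(M)$, uniformly in $t$ and $\varepsilon$.

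\emph{Step 5: Higher derivatives and the limit.} Let $j\ge3$, and suppose that the derivatives of $u$ of order less than $j$ are bounded. In the equation for $D^ju$, the derivatives of order $j$ then occur linearly with bounded coefficients. So $|\cK D^ju|\le C(1+|D^ju|+|\De D^ju|)$. By \eqref{chain}, $\cK|D^ju|^2\le C(1+|D^ju|^2)$, and the maximum principle bounds $D^ju$.

None of these bounds involves time derivatives of $f$. For $f$ as in the statement, we mollify in time and let the mollification parameter and $\varepsilon$ tend to zero. The equation bounds $\partial_tu$ in every $C^k(M)$. The Arzel\`a--Ascoli theorem then gives a solution with the stated properties.
\end{proof}

\section{The MFG system and differentiability of \texorpdfstring{$U$}{U}}\label{S4}
In this section we assume \textbf{A1)}--\textbf{A3)} and \eqref{B}. No further smoothing is needed, because the couplings are smooth. For a solution $(u,m)$ of \eqref{MFG} we write
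\[
b:=D_qH(x,\DY u),\qquad A_t:=\cL-b(t,\cdot)\cdot\DY.
\]

\subsection{Lipschitz continuity}
\begin{proof}[\bf Proof of Proposition \ref{Prop3}]
\emph{Step 1: Existence.} Given $\mu\in C([t_0,T];\cP(M))$, let $u$ solve the HJB equation with data $F(t,\cdot,\mu(t))$ and $G(\cdot,\mu(T))$. By Proposition \ref{Prop2}, $u$ is bounded in every $C^k(M)$, uniformly in $\mu$. By \eqref{comparison} and interpolation, it depends continuously on $\mu$ in these norms. Let $m$ be the law of the diffusion with generator $A_t$ and initial law $m_0$. Then $m$ depends continuously on $\mu$, and
\begin{equation}\label{Holder}
d_1(m(t),m(s))\le C|t-s|^{1/2}.
\end{equation}
The flows satisfying \eqref{Holder} form a compact convex set. Schauder's theorem gives a fixed point of $\mu\mapsto m$. Proposition \ref{Prop2} also shows that every solution satisfies the first bound in \eqref{Lip}.

\emph{Step 2: Stability and uniqueness.} Consider any two solutions as in the statement. For $k\ge1$ set
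\[
\bar u:=\hat u-u,\quad d:=d_1(\hat m_0,m_0),\quad e_u:=\sup_t\|\bar u(t)\|_k,\quad e_m:=\sup_td_1(\hat m(t),m(t)).
\]
Differentiate $\int\bar u\,d(\hat m-m)$ in time. The monotonicity of $F$ and $G$ and the uniform convexity of $H$ give the Lasry--Lions inequality
\[
c\int_{t_0}^T\!\!\int_M|\DY\bar u|^2\,d(\hat m+m)\,dt\le\int_M\bar u(t_0)\,d(\hat m_0-m_0)\le Ce_ud.
\]
Let $\phi$ solve $\partial_s\phi+A_s\phi=0$ on $[t_0,t]$, with $\phi(t)$ smooth and $1$-Lipschitz. Then $D\phi$ is bounded, by Lemma \ref{Linear}, and
\[
\int_M\phi(t)\,d(\hat m-m)(t)=\int_M\phi(t_0)\,d(\hat m_0-m_0)-\int_{t_0}^t\!\int_M(\hat b-b)\cdot\DY\phi\,d\hat m\,ds.
\]
Hence $e_m\le C(d+\sqrt{e_ud})$. On the other hand, $\bar u$ solves a linear equation as in Lemma \ref{Linear}, whose data have $C^k$ norms at most $Ce_m$. So $e_u\le Ce_m$. These two inequalities give \eqref{Lip}. Taking $d=0$ gives uniqueness.
\end{proof}

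\subsection{The linearized system}
Fix $(t_0,m_0)$ and the corresponding solution $(u,m)$. For a distribution $\rho$ we write
\[
F'_t\rho:=\Big\langle\rho,\dm F(t,x,m(t),\cdot)\Big\rangle,\qquad G'\rho:=\Big\langle\rho,\dm G(x,m(T),\cdot)\Big\rangle.
\]
These are smooth functions of $x$. We claim that
\begin{equation}\label{positive}
\langle\rho,F_t'\rho\rangle\ge0\quad\text{and}\quad\langle\rho,G'\rho\rangle\ge0\qquad\text{whenever }\langle\rho,1\rangle=0.
\end{equation}
Indeed, let $\mu$ have a smooth positive density and let $\rho$ be smooth with zero mass. Apply monotonicity to $\mu$ and $\mu+s\rho$, divide by $s^2$ and let $s\to0$. This gives the inequalities at $\mu$. They extend to all $\mu$ by continuity, and to all $\rho$ of zero mass by density.

We consider the system
\begin{equation}\label{LMFG}
\begin{cases}
-\partial_tz-A_tz=F'_t\rho+f,\qquad z(T)=G'\rho(T)+g,\\[2pt]
\displaystyle\frac d{dt}\langle\rho,\phi\rangle=\langle\rho,A_t\phi\rangle-\int_MD^2_{qq}H\,\DY z\cdot\DY\phi\,dm+\langle\sigma,\phi\rangle,\qquad\rho(t_0)=\rho_0.
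\end{cases}
\end{equation}
Here $\phi$ ranges over $C^\infty(M)$, and $D^2_{qq}H$ is evaluated at $(x,\DY u)$.

\begin{Lem}\label{LinMFG}
Let $k\ge2$. Let $(z,\rho)$ solve \eqref{LMFG}, where $z\in C^1([t_0,T];C^j(M))$ for all $j$, and $\rho,\sigma$ are continuous in $t$ for the norm $\|\cdot\|_{-k}$. Suppose that $\rho_0$ and $\sigma(t)$ have zero mass. Then
\[
\sup_t\big(\|z(t)\|_k+\|\rho(t)\|_{-k}\big)\le C_k\Xi,
\]
where $\Xi:=\|\rho_0\|_{-k}+\|g\|_k+\sup_t(\|f(t)\|_k+\|\sigma(t)\|_{-k})$ and $C_k$ does not depend on $(t_0,m_0)$.
\end{Lem}

\begin{proof}
Let $e_z:=\sup_t\|z(t)\|_k$, $e_\rho:=\sup_t\|\rho(t)\|_{-k}$ and $I:=\int_{t_0}^T\int_M|\DY z|^2\,dm\,dt$. Taking $\phi=1$ shows that $\rho(t)$ has zero mass. Testing the equation for $\rho$ with $z$ and using \eqref{positive}, we get $I\le C\Xi(e_z+e_\rho)$. Testing it with solutions of $\partial_s\phi+A_s\phi=0$ and using Lemma \ref{Linear}, we get $e_\rho\le C(\Xi+\sqrt I)$. Lemma \ref{Linear} also gives $e_z\le C(\Xi+e_\rho)$. Young's inequality completes the proof.
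\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{Prop4}]
\emph{Step 1: Difference quotients.} If $(\hat u,\hat m)$ starts from $(t_0,\hat m_0)$, then $(\hat u-u,\hat m-m)$ solves \eqref{LMFG} with $\rho_0=\hat m_0-m_0$ and
\begin{align*}
f&=F(t,\cdot,\hat m)-F(t,\cdot,m)-F_t'(\hat m-m)\\
&\quad-\big[H(\cdot,\DY\hat u)-H(\cdot,\DY u)-b\cdot\DY(\hat u-u)\big],\\
g&=G(\cdot,\hat m(T))-G(\cdot,m(T))-G'(\hat m(T)-m(T)),\\
\langle\sigma,\phi\rangle&=-\int_M(\hat b-b)\cdot\DY\phi\,d(\hat m-m)\\
&\quad-\int_M\big[\hat b-b-D^2_{qq}H\,\DY(\hat u-u)\big]\cdot\DY\phi\,dm.
\end{align*}
By \eqref{Lip}, the norms of $f$, $g$ and $\sigma$ appearing in $\Xi$ are at most $C_kd_1^2(\hat m_0,m_0)$.

Fix $m'\in\cP(M)$. For $s\in(0,1]$ let $(u^s,m^s)$ start from $m_0+s(m'-m_0)$. The quotients $s^{-1}(u^s-u,m^s-m)$ solve \eqref{LMFG} with $\rho_0=m'-m_0$ and with sources of size at most $C_ksd_1^2(m',m_0)$. By Lemma \ref{LinMFG} they form a Cauchy family as $s\to0$. Their limit $(z,\rho)$ solves \eqref{LMFG} without sources, and
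\begin{equation}\label{quotient}
\big\|s^{-1}(u^s-u)(t_0)-z(t_0)\big\|_k\le C_ksd_1^2(m',m_0).
\end{equation}

\emph{Step 2: The kernel.} By Lemma \ref{LinMFG}, the map $\mathcal S:\rho_0\mapsto z(t_0)$ is well defined and linear on the span of the measures $m'-m_0$. It is bounded from $\|\cdot\|_{-k}$ to $\|\cdot\|_k$ for every $k\ge2$, uniformly in $(t_0,m_0)$. It therefore extends to the closure of this span. Put
\[
K(t_0,\cdot,m_0,y):=\mathcal S(\delta_y-m_0).
\]
The map $y\mapsto\delta_y$ is of class $C^k$ with values in the dual of $C^{k+1}(M)$. Hence $K$ is smooth in $(x,y)$, with uniform bounds on all derivatives.

Approximating $m'$ by finitely supported measures, we find $\mathcal S(m'-m_0)=\int K\,dm'(y)$. In particular $\int K\,dm_0(y)=0$. So \eqref{quotient} with $s=1$ is the estimate \eqref{Taylor}, with $K$ in place of $\dm U$.

\emph{Step 3: Continuity.} By uniqueness, $U(t,x,m(t))=u(t,x)$. Together with \eqref{Lip}, \eqref{Holder} and the bound on $\partial_tu$, this shows that $U$ is jointly continuous. By \eqref{quotient}, $K$ is the uniform limit, as $s\to0$, of the continuous functions
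\[
s^{-1}\big(U(t_0,x,(1-s)m_0+s\delta_y)-U(t_0,x,m_0)\big).
\]
So $K$ is jointly continuous, and $K=\dm U$. The derivatives in $(x,y)$ are jointly continuous by interpolation.
\end{proof}

\section{Solvability of the master equation}\label{S5}
We first note a chain rule. Let $V$ be a $C^1$ function on $\cP(M)$ such that $\dm V$ has two jointly continuous derivatives in $y$. If $\partial_tm=(\cL-\beta\cdot\DY)^*m$ with $\beta$ continuous, then
\begin{equation}\label{chainm}
V(m(t'))-V(m(t))=\int_0^1\!\int_t^{t'}\!\!\int_M\big(\cL^y-\beta(s,y)\cdot\DY^y\big)\dm V(m^\theta,y)\,dm(s)(y)\,ds\,d\theta,
\end{equation}
where $m^\theta=(1-\theta)m(t)+\theta m(t')$. The next lemma does not use \eqref{B}.

\begin{Lem}\label{Restrict}
Let $V$ be a classical solution of \eqref{ME}. For each $(t_0,m_0)$ there is a flow $\tilde m$ such that $\tilde u(t,x):=V(t,x,\tilde m(t))$ is of class $C^{1,2}$ and $(\tilde u,\tilde m)$ solves \eqref{MFG}.
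\end{Lem}

\begin{proof}
The function $\beta(t,x,m):=D_qH(x,\DY V(t,x,m))$ is continuous and uniformly Lipschitz in $x$. As in Step 1 of the proof of Proposition \ref{Prop3}, Schauder's theorem gives a solution of
\[
\partial_t\tilde m=\big(\cL-\beta(t,\cdot,\tilde m(t))\cdot\DY\big)^*\tilde m,\qquad\tilde m(t_0)=m_0.
\]
By \eqref{chainm}, $\tilde u$ is $C^1$ in $t$ and
\[
\partial_t\tilde u=\partial_tV+\int_M\big(\cL^y-\beta\cdot\DY^y\big)\dm V\,d\tilde m(t)(y).
\]
Equation \eqref{ME} turns this identity into the HJB equation in \eqref{MFG}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm1}]
\emph{Step 1: Existence.} Define $U$ by \eqref{Udef}. Then $U(T)=G$, and Proposition \ref{Prop4} gives the stated regularity in $(x,m,y)$. For $t_0<T$ and small $h>0$,
\begin{align*}
U(t_0+h,x,m_0)-U(t_0,x,m_0)&=u(t_0+h,x)-u(t_0,x)\\
&\quad-\big[U(t_0+h,x,m(t_0+h))-U(t_0+h,x,m_0)\big].
\end{align*}
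We divide by $h$ and apply \eqref{chainm} to the bracket. The right derivative of $U$ in time therefore exists and equals
\[
-\cL U+H(x,\DY U)-F(t_0,x,m_0)-\int_MA_{t_0}^y\dm U(t_0,x,m_0,y)\,dm_0(y).
\]
This expression is continuous in $(t_0,x,m_0)$. Hence $U$ is $C^1$ in time and solves \eqref{ME}.

\emph{Step 2: Uniqueness.} Let $V$ be a classical solution. By Proposition \ref{Prop3}, the pair given by Lemma \ref{Restrict} is $(u,m)$. Thus $V(t_0,x,m_0)=u(t_0,x)=U(t_0,x,m_0)$.
\end{proof}

\section{Failure of solvability beyond first brackets}\label{S6}
In this section $H=\frac12|q|^2$, and we write
\[
\cN(u):=-\partial_tu-\cL u+\tfrac12|\DY u|^2.
\]

\subsection{A shock layer that closes at one point}
\begin{proof}[\bf Proof of Proposition \ref{Prop5}]
We may assume that $X_1(x_0)\ne0$. Choose local coordinates in which $x_0=0$ and $X_1=\partial_1$. By hypothesis there is a covector $\xi$ that annihilates $\cV(0)$ but not all the vectors $Y_a(0)$.

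\emph{Step 1: The interface.} Let $\mathcal H:=\operatorname{span}\{X_i(0):1\le i\le n_1\}$ and
\[
B_{ij}:=-\xi\cdot DX_i(0)X_j(0),
\]
where $DX_i$ is the Jacobian matrix. Since $\xi\cdot[X_i,X_j](0)=0$, the matrix $(B_{ij})$ is symmetric. It depends linearly on $X_j(0)$, and by symmetry also on $X_i(0)$. So there is a symmetric bilinear form $B$ on $\mathcal H$ with $B(X_i(0),X_j(0))=B_{ij}$. Because $DX_1=0$, we have $B(\partial_1,\cdot)=0$. Let $\pi$ be a linear projection onto $\mathcal H$ and put
\[
\psi(t,x):=\xi\cdot x+\tfrac12B(\pi x,\pi x)+x_1(t+|x|^2).
\]
The first two terms do not depend on $x_1$. For all $i,j\ge1$ we therefore have
\begin{equation}\label{psi}
X_i\psi(0,0)=X_jX_i\psi(0,0)=0,\qquad X_1\psi=t+|x|^2+2x_1^2.
\end{equation}

The function $A:=|\DY\psi|^2$ is positive near the origin, so the vector field $\sum_a(Y_a\psi)Y_a$ does not vanish there. Integrating along it, we find a smooth $\varphi$ near the origin such that $\DY\psi\cdot\DY\varphi=\partial_t\psi+\cL\psi$. In other words,
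\[
\cA\psi=0,\qquad\text{where }\cA:=\Delta_{\cX}+V_0,\quad V_0:=\partial_t+X_0-\DY\varphi\cdot\DY.
\]
For any function $v$,
\begin{equation}\label{Rdef}
\cN(\varphi+v)=\cN(\varphi)+\tfrac12A+\cR(v),\qquad\cR(v):=-\cA v+\tfrac12|\DY v|^2-\tfrac12A.
\end{equation}
Note that $\cR(\pm\psi)=0$. We shall construct $v$ close to $-|\psi|$ such that $\cR(v)$ vanishes to infinite order at the origin.

\emph{Step 2: Function classes.} Let $\Omega:=\{0\le t\le t_1,\ |x|\le t_1\}\setminus\{(0,0)\}$ with $t_1<T$ small. Put
\[
N:=|D_{\cX}\psi|^2,\qquad\varrho:=N^{1/4},\qquad\mu:=2N/A,\qquad\eta:=\psi/\mu.
\]
By \eqref{psi}, we have $t+|x|^2\le\varrho^2\le1$ on $\Omega$, and $\varrho\to0$ at the origin. In particular $t+|x|\le2\varrho$.

Give weight $1$ to $X_1,\dots,X_{n_1}$, and weight $2$ to every other smooth vector field in the variables $(t,x)$. For $k\in\mathbb Z$, let $S^k$ be the class of $a\in C^\infty(\Omega)$ such that
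\[
V_1\cdots V_ja=O(\varrho^{k-l})
\]
for all $j\ge0$ and all fields $V_1,\dots,V_j$ of total weight $l$. Functions that are smooth at the origin belong to $S^0$, and $S^kS^{k'}\subset S^{k+k'}$.

We have $X_i\psi\in S^2$. Indeed, $|X_i\psi|\le\varrho^2$ by definition, $X_jX_i\psi=O(t+|x|)=O(\varrho)$ by \eqref{psi}, and all further derivatives are bounded. It follows that
\begin{equation}\label{classes}
N,\mu\in S^4,\qquad1/\mu\in S^{-4},\qquad V_0\psi=-\Delta_{\cX}\psi\in S^1.
\end{equation}

Let $\cQ^k$ be the set of finite sums of products $a\,\beta(\eta)$, where $a\in S^k$ and $\beta$ is a Schwartz function on $\R$. For a vector field $V$,
\begin{equation}\label{rule}
V\big(a\beta(\eta)\big)=\frac{V\psi}\mu\,a\beta'(\eta)+\Big[(Va)\beta(\eta)-\frac{V\mu}\mu\,a\,\eta\beta'(\eta)\Big].
\end{equation}
If $a\in S^k$, the bracket lies in $\cQ^{k-2}$, and it lies in $\cQ^{k-1}$ when $V=X_i$, $i\ge1$. Hence every $V$ maps $\cQ^k$ into $\cQ^{k-4}$, and each $X_i$, $i\ge1$, maps $\cQ^k$ into $\cQ^{k-2}$. Now let $a\in S^{k+4}$. From \eqref{classes}, \eqref{rule} and $N=A\mu/2$ we obtain
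\begin{equation}\label{leading}
\begin{aligned}
\DY\big(a\beta(\eta)\big)&\in\frac{\DY\psi}\mu\,a\beta'(\eta)+\cQ^{k+2},\\
\cA\big(a\beta(\eta)\big)&\in\frac A{2\mu}\,a\beta''(\eta)+\cQ^{k+1}.
\end{aligned}
\end{equation}

\emph{Step 3: The profile.} Let $v_0:=-\mu\log(2\cosh\eta)$. The function $\beta_0(\eta):=\log(2\cosh\eta)-\eta\tanh\eta$ is a Schwartz function, and
\[
Vv_0=-\tanh\eta\,V\psi-\beta_0(\eta)V\mu
\]
for every vector field $V$. Thus $\DY v_0\in-\tanh\eta\,\DY\psi+\cQ^2$, and the same holds for $V_0$ in place of $\DY$. Since $\beta_0(\eta)X_i\mu\in\cQ^3$, a second differentiation gives
\[
X_i^2v_0\in-\tanh\eta\,X_i^2\psi-\frac{(X_i\psi)^2}\mu\sech^2\eta+\cQ^1.
\]
Using $\cA\psi=0$, we find $\cA v_0\in-\frac12A\sech^2\eta+\cQ^1$. Therefore
\[
\cR(v_0)\in\tfrac12A(\sech^2\eta+\tanh^2\eta-1)+\cQ^1=\cQ^1.
\]

\emph{Step 4: The correctors.} For every Schwartz function $\gamma$, the equation
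\begin{equation}\label{ODE}
\beta''+2\tanh\eta\,\beta'=\gamma
\end{equation}
has a Schwartz solution. To see this, take
\[
\beta'(\eta)=\sech^2\eta\,\Big(\kappa+\int_0^\eta\gamma(s)\cosh^2s\,ds\Big).
\]
This function decays rapidly, because $\cosh^2s\,\sech^2\eta\le4e^{-2(|\eta|-|s|)}$. By \eqref{ODE}, so do its derivatives. We choose $\kappa$ so that $\int_{\R}\beta'=0$ and integrate from $-\infty$.

Suppose that $k\ge1$, $v_{k-1}\in v_0+\cQ^5$ and $\cR(v_{k-1})\in\cQ^k$. Write $\cR(v_{k-1})=\sum_la_l\gamma_l(\eta)$ with $a_l\in S^k$. Let $\beta_l$ solve \eqref{ODE} with right side $\gamma_l$, and set
\[
c_k:=\frac{2\mu}A\sum_la_l\beta_l(\eta)\in\cQ^{k+4},\qquad v_k:=v_{k-1}+c_k.
\]
We have $\DY v_{k-1}\in-\tanh\eta\,\DY\psi+\cQ^1$ and $|\DY c_k|^2\in\cQ^{2k}\subset\cQ^{k+1}$. So \eqref{leading} gives
\begin{align*}
\cR(v_k)&=\cR(v_{k-1})-\cA c_k+\DY v_{k-1}\cdot\DY c_k+\tfrac12|\DY c_k|^2\\
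&\in\cR(v_{k-1})-\sum_la_l\big(\beta_l''+2\tanh\eta\,\beta_l'\big)+\cQ^{k+1}=\cQ^{k+1}.
\end{align*}
By induction, this defines $c_k$ and $v_k$ for all $k\ge1$.

\emph{Step 5: Summation.} Let $\partial^j$ denote any coordinate derivative of order $j$ in $(t,x)$. It maps $\cQ^k$ to functions of size $O(\varrho^{k-4j})$. Let $\chi$ be smooth, equal to $1$ near $0$ and supported in $[-1,1]$. Then $\partial^j\chi(\mu/\epsilon)=O(\varrho^{-4j})$ uniformly in $\epsilon\in(0,1]$. We can therefore choose $\epsilon_k\downarrow0$ so that
\[
\big|\partial^j\big(\chi(\mu/\epsilon_k)c_k\big)\big|\le2^{-k}\varrho^{k+3-4j}\qquad\text{for }j\le k.
\]
The sum $v:=v_0+\sum_{k\ge1}\chi(\mu/\epsilon_k)c_k$ is locally finite on $\Omega$. For all $j$ and $k$ it satisfies $\partial^j(v-v_k)=O(\varrho^{k+4-4j})$. Comparing $\cR(v)$ with $\cR(v_k)\in\cQ^{k+1}$, we get $\partial^j\cR(v)=O(\varrho^{k-4-4j})$. Since $k$ is arbitrary, all derivatives of $\cR(v)$ tend to zero at the origin. By \eqref{Rdef}, $\cN(\varphi+v)$ extends smoothly to the origin.

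Moreover $v=-|\psi|+O(N)$, and $N(0,x)=O(|x|^2)$. So $v$ extends continuously to the origin, and
\[
v(0,x)=-|\xi\cdot x|+O(|x|^2).
\]
Multiply $\varphi+v$ by a smooth cutoff that equals $1$ near the origin and is supported in $\{t<t_1,\ |x|<t_1\}$. Call the product $u$, extend it by zero, and set $f:=\cN(u)$. These functions have the required properties.
\end{proof}

\subsection{Proof of non-solvability}
\begin{proof}[\bf Proof of Theorem \ref{Thm2}]
By Lemma \ref{Restrict}, it suffices to find smooth $f$ and $g$ for which the problem $\cN(u)=f$, $u(T)=g$ has no solution in $C^{1,2}([0,T]\times M)$. We then take $F=f$ and $G=g$.

\emph{Case 1: Some $X_i(x_0)\ne0$, $i\ge1$.} Take $f$ and $u$ from Proposition \ref{Prop5}, and $g=0$. By \eqref{comparison}, a $C^{1,2}$ solution would coincide with $u$ for $t>0$, and by continuity also at $t=0$. This is impossible, because $u(0,\cdot)$ is not differentiable.

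\emph{Case 2: $X_i(x_0)=0$ for all $i\ge1$.} We take $f=0$ and work on $[T-\tau,T]$ for small $\tau$. We relabel this interval as $[0,\tau]$. Since some $Y_a(x_0)\ne0$, we can choose $\xi\in\R^{n_0}$ such that $e:=(\xi\cdot Y_a(x_0))_a$ is a unit vector. For $\alpha\in\R^{n_2}$, $\theta\in[-1,1]$ and $x\in\R^{n_0}$, put
\begin{gather*}
x(s,\alpha):=x_0+sX_0(x_0)+s\sum_a\alpha^aY_a(x_0),\qquad\gamma_\theta(z):=\theta z-2\sqrt{1+z^2},\\
g_\theta(x):=\tau\gamma_\theta\big(\xi\cdot(x-x(\tau,0))/\tau\big).
\end{gather*}
Suppose that each $g_\theta$ admits a $C^{1,2}$ solution $u^\theta$. By \eqref{comparison}, $u^\theta$ is the uniform limit of the solutions of \eqref{HJB} as $\varepsilon\to0$. So it inherits the bounds of Lemma \ref{Basic}. The norms $\|g_\theta\|_1$ are bounded independently of $\tau$ and $\theta$. Hence $|\DY u^\theta|\le R$ for some $R\ge2$ independent of $\tau$ and $\theta$, and the constants $C$ below are also independent of them. For $s<\tau$ we extend $u^\theta(s,\cdot)$ to a $C$-Lipschitz function on $\R^{n_0}$.

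Let $Z$ solve \eqref{SDE} from $(0,x_0)$ with an adapted control $|\alpha_t|\le R$, and let $\bar\alpha_s:=s^{-1}\int_0^s\alpha_t\,dt$. Since $|X_i(y)|\le C|y-x_0|$ for $i\ge1$, Gronwall's lemma gives $\|Z_s-x_0\|_{L^2}\le Cs$. It follows that
\[
\|Z_s-x(s,\bar\alpha_s)\|_{L^2}\le Cs^{3/2}.
\]
For a constant control $|\alpha|\le R$, It\^o's formula therefore yields
\begin{equation}\label{upper}
u^\theta(0,x_0)\le\tfrac s2|\alpha|^2+u^\theta(s,x(s,\alpha))+Cs^{3/2}.
\end{equation}
For the optimal control $\alpha_t=-\DY u^\theta(t,Z_t)$ it yields
\begin{equation}\label{lower}
u^\theta(0,x_0)\ge\E\Big[\tfrac s2|\bar\alpha_s|^2+\tfrac12\int_0^s|\alpha_t-\bar\alpha_s|^2\,dt+u^\theta(s,x(s,\bar\alpha_s))\Big]-Cs^{3/2}.
\end{equation}
Inequality \eqref{upper} holds for every vector $\alpha$ in the ball, so we may substitute each value of $\bar\alpha_s$. Comparing with \eqref{lower}, we get
\[
\E\int_0^s|\alpha_t-\bar\alpha_s|^2\,dt\le Cs^{3/2},\qquad\text{and hence}\qquad\|\bar\alpha_s-\bar\alpha_{s/2}\|_{L^2}\le Cs^{1/4}.
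\]
As $s\to0$, $\bar\alpha_s$ tends to $\alpha^\theta:=-\DY u^\theta(0,x_0)$. Summing over dyadic scales gives $\|\bar\alpha_\tau-\alpha^\theta\|_{L^2}\le C\tau^{1/4}$.

Let $j_\theta(\alpha):=\frac12|\alpha|^2+\gamma_\theta(e\cdot\alpha)$. Then \eqref{upper} and \eqref{lower} with $s=\tau$ give
\[
j_\theta(\alpha^\theta)\le\min_{\pm}j_\theta(\pm\sqrt3\,e)+C\tau^{1/4}=-\tfrac52-\sqrt3\,|\theta|+C\tau^{1/4}.
\]
Fix $\tau$ with $C\tau^{1/4}<\frac12$, and let $z_\theta:=e\cdot\alpha^\theta$. If $z_\theta=0$, then $j_\theta(\alpha^\theta)\ge-2$, which is excluded. Moreover, $\frac12z^2-2\sqrt{1+z^2}\ge-\frac52$ for all $z$. This forces $z_1<0$ and $z_{-1}>0$.

However, $\theta\mapsto z_\theta$ is continuous. Indeed, for fixed $\tau$ the functions $u^\theta(0,\cdot)$ are differentiable and uniformly semiconcave, and by \eqref{comparison} they depend continuously on $\theta$ in the uniform norm. Their gradients at $x_0$ therefore depend continuously on $\theta$. This contradicts the intermediate value theorem. So some $g_\theta$ admits no $C^{1,2}$ solution.
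\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor}]
Necessity is Theorem \ref{Thm2}. Conversely, suppose that $Y_a(x)\in\cV(x)$ for all $a$ and $x$. Under either hypothesis, $\cV$ then has constant rank. Near each point, some of the fields $X_i$ and $[X_i,X_j]$ form a frame of $\cV$, and each $Y_a$ has smooth coefficients in this frame. A partition of unity gives \eqref{B}, and Theorem \ref{Thm1} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMM} M. Bansil, A. R. M\'esz\'aros and C. Mou, \emph{Global well-posedness of displacement monotone degenerate mean field games master equations}, arXiv:2308.16167.
\bibitem{BCK} G. Ben Arous, M. Cranston and W. S. Kendall, \emph{Coupling constructions for hypoelliptic diffusions: two examples}, Proc. Sympos. Pure Math. 57, Amer. Math. Soc., 1995, 193--212.
\bibitem{BHTY} A. Bensoussan, Z. Huang, S. Tang and S. C. P. Yam, \emph{A class of degenerate mean field games, associated FBSDEs and master equations}, arXiv:2410.12404.
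\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.
\bibitem{CGPT} P. Cardaliaguet, P. J. Graber, A. Porretta and D. Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA 22 (2015), 1287--1317.
\bibitem{CSS} P. Cardaliaguet, B. Seeger and P. Souganidis, \emph{Mean field games with common noise and degenerate idiosyncratic noise}, arXiv:2207.10209.
\bibitem{CS} P. Cardaliaguet and P. Souganidis, \emph{Weak solutions of the master equation for mean field games with no idiosyncratic noise}, arXiv:2109.14911.
\bibitem{CCD} J.-F. Chassagneux, D. Crisan and F. Delarue, \emph{A probabilistic approach to classical solutions of the master equation for large population equilibria}, Mem. Amer. Math. Soc. 280 (2022).
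\bibitem{CPP} G. Citti, A. Pascucci and S. Polidoro, \emph{Regularity properties of viscosity solutions of a non-H\"ormander degenerate equation}, J. Math. Pures Appl. 80 (2001), 901--918.
\bibitem{CGM} C. Collot, T.-E. Ghoul and N. Masmoudi, \emph{Singularity formation for Burgers' equation with transverse viscosity}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{DF} F. Dragoni and E. Feleqi, \emph{Ergodic mean field games with H\"ormander diffusions}, Calc. Var. Partial Differential Equations 57 (2018).
\bibitem{FS} W. H. Fleming and H. M. Soner, \emph{Controlled Markov processes and viscosity solutions}, 2nd ed., Springer, 2006.
\bibitem{GX} J. Goodman and Z. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Rational Mech. Anal. 121 (1992), 235--265.
\bibitem{HMC} M. Huang, R. P. Malham\'e and P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--252.
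\bibitem{JM} J. Jackson and A. R. M\'esz\'aros, \emph{Unconditional well-posedness of the master equation for monotone mean field games of controls}, arXiv:2601.22845.
\bibitem{JR} E. R. Jakobsen and A. Rutkowski, \emph{The master equation for mean field game systems with fractional and nonlocal diffusions}, arXiv:2305.18867.
\bibitem{JRWX} Y. Jiang, J. Ren, Y. Wei and J. Xue, \emph{Mean field games with H\"ormander diffusions}, arXiv:2609.23283.
\bibitem{JWY} Y. Jiang, Y. Wei and Y. Yang, \emph{Well-posedness of the mean field game master equation on Carnot tori}, arXiv:2607.20851.
\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, \emph{Blow up and regularity for fractal Burgers equation}, Dyn. Partial Differ. Equ. 5 (2008), 211--240.
\bibitem{Ku} H. Kunita, \emph{Stochastic flows and stochastic differential equations}, Cambridge University Press, 1990.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
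\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.
\bibitem{MMM} P. Mannucci, C. Marchi and C. Mendico, \emph{Semi-linear parabolic equations on homogenous Lie groups arising from mean field games}, Math. Ann. 390 (2024).
\bibitem{Si} L. Silvestre, \emph{On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math. 226 (2011), 2020--2039.
\end{thebibliography}

\end{document}
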